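\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\fm{\mathfrak{m}}
\newcommand\cHom{{\mathcal H}{\rm om}}
\newcommand\cEnd{{\mathcal E}{\rm nd}}
\newcommand\id{{\rm id}}
\newcommand\pr{{\rm pr}}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Spec{Spec}

\title{A direct proof of Serre's criterion \\
for actions of finite group schemes}
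\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group scheme over a field. By a theorem of Brion,
a $G$-variety is $G$-normal if and only if it satisfies $(S_2)$ and
its non-zero $G$-stable ideals are invertible in codimension $1$.
We give a short proof which takes place on the variety itself and
rests on Nakayama's lemma and Krull's principal ideal theorem.
The same argument characterizes $G$-normal curves by the invertibility
of the ideals of their orbits.
\end{abstract}

\section{Introduction}
\label{sec:int}

In positive characteristic, the normalization of a variety need not
inherit the action of a finite group scheme $G$. This led Brion to
call a $G$-variety \emph{$G$-normal} when it is the target of no
finite birational equivariant morphism of varieties other than the
isomorphisms. The notion has since been applied to regular twisted
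forms of curves \cite{HS} and to isotrivial elliptic surfaces
\cite{FM}, and studied further in \cite{Br26}, \cite{MT}. It rests on
the following results of \cite[Thm.~4.12, Cor.~4.14, Cor.~4.4]{Br24}:

\begin{itemize}

\item
A $G$-variety is $G$-normal if and only if it satisfies $(S_2)$ and
the ideal of each proper closed $G$-stable subscheme is invertible in
codimension~$1$.

\item
A $G$-curve is $G$-normal if and only if the ideal of each orbit is
invertible.

\item
A variety with a rational $G$-action has a projective $G$-normal
model; a curve has only one.

\end{itemize}

The first of these, an equivariant form of Serre's criterion, is the
main theorem. Its proof in \cite{Br24} goes through an auxiliary
variety. One embeds $G$ in a smooth connected algebraic group $G^{\#}$
and forms the quotient $X^{\#} = G^{\#} \times^{G^0} X$. One then
lifts the action of $G^{\#} \times \pi_0(G)$ to the normalization of
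$X^{\#}$, and identifies the $G$-normalization of $X$ with a fiber of
the resulting morphism to $G^{\#}/G^0$. Finally, one applies the usual
criterion of Serre to $X^{\#}$, and translates $(S_2)$ and $(R_1)$
back to $X$. The statement on curves is deduced with the help of
a blow-up and an induction on length.

In this note, we obtain the first two results by one short argument
(Theorem \ref{thm:serre} and Corollary \ref{cor:curve}), over an
arbitrary field. It involves no auxiliary group, quotient or
normalization, and does not use the classical criterion. The idea is
to work at points of \emph{depth} $1$ rather than of codimension $1$,
with two constructions that preserve equivariance because they commute
with flat pull-back:

\begin{itemize}

\item
A non-zero $G$-stable ideal $\cI$ yields the algebra
$\cEnd(\cI^{-1})$. If this algebra is just $\cO_X$, then $\cI$ is
invertible at all points of depth $1$. This accounts for both
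conditions of the criterion.

\item
A finite birational equivariant morphism yields its conductor.
This $G$-stable ideal cannot be contained in a proper principal ideal
of a local ring of $X$, which gives the converse.

\end{itemize}

The commutative algebra behind these steps is classical. They are
modelled on the proof that a noetherian domain is normal if and only
if its local rings of depth $1$ have a principal maximal ideal (see
\cite[Thm.~11.2]{Eisenbud}). That proof works with prime ideals, which
are seldom $G$-stable. We use instead the trace ideal $I I^{-1}$ and
the identity $(I I^{-1})^{-1} = (I^{-1} : I^{-1})$, familiar from the
theory of divisorial ideals \cite[Ch.~VII, \S 1]{Bourbaki}. Testing
normality on endomorphism rings is an idea of Grauert and Remmert; see
\cite{Faber} for its relation to trace ideals and conductors.
Invariance properties of conductors appear already in
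\cite{Seidenberg}. What we add is the observation that these tools
suffice in the equivariant setting. Our comparison is with
\cite{Br24}, the only proof of the criterion that we have seen. The
first version of \cite{Br26} quotes the criterion from there; we have
not been able to consult Section 2 of the expanded version, which
returns to the subject.

Section \ref{sec:prel} sets up notation and contains three elementary
lemmas. The criterion is proved in Section \ref{sec:Gnor}. For
completeness, Section \ref{sec:mod} establishes the third result
above, which is independent of the criterion; there we follow
\cite{Br24}, apart from a shortcut in the regularization of rational
actions. No result of \cite{Br24} is assumed.

\section{Preliminaries}
\label{sec:prel}

Let $k$ be any field, and $G$ a finite group scheme over $k$. As in
\cite{Br24}, varieties are geometrically integral, separated and of
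finite type over $k$, and curves are varieties of dimension $1$.

For a $G$-scheme $X$, we write $\alpha, \pi : G \times X \to X$ for the
action and the projection. They differ by an automorphism of
$G \times X$, so both are finite and flat. A \emph{$G$-sheaf} is
a quasi-coherent sheaf $\cF$ with a $G$-linearization, that is, an
isomorphism $\alpha^* \cF \simeq \pi^* \cF$ satisfying the cocycle
condition. We will use two formal properties of $G$-sheaves:

\begin{enumerate}

\item[(a)]
Kernels and images of equivariant maps of $G$-sheaves are $G$-sheaves.
For coherent $G$-sheaves $\cF,\cF'$ on a $G$-variety,
$\cHom(\cF,\cF')$ is a $G$-sheaf, functorially in $\cF$ and $\cF'$,
and composition is equivariant. Indeed, all these operations commute
with flat pull-back, and $\alpha$, $\pi$ and the maps
$G \times G \times X \to G \times X$ in the cocycle condition are flat.

\item[(b)]
The functors $f \mapsto f_* \cO_Y$ and $\cA \mapsto \Spec_X(\cA)$
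identify affine equivariant morphisms $f : Y \to X$ with $G$-sheaves
of commutative $\cO_X$-algebras. Indeed, these functors commute with
base change, and $\id_G \times f$ is the base change of an equivariant
morphism $f$ under both $\alpha$ and $\pi$.

\end{enumerate}

In particular, a closed subscheme $Z \subset X$ is $G$-stable exactly
when its ideal $\cI_Z$ is a $G$-subsheaf of $\cO_X$; we then call this
ideal \emph{$G$-stable}. Also, an affine equivariant morphism
$f : Y \to X$ has a $G$-stable schematic image, defined by the kernel
of $\cO_X \to f_* \cO_Y$.

From now on, $X$ is a $G$-variety with function field $K$. Given any
point $x \in X$, let $W$ be its closure with the reduced structure,
and $Z(x)$ the schematic image of $\alpha : G \times W \to X$. When $x$
is closed, $Z(x)$ is by definition the \emph{orbit} $G \cdot x$.

\begin{lemma}\label{lem:orbit}
The scheme $Z(x)$ is the smallest closed $G$-stable subscheme of $X$
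containing $x$. Moreover, $x$ is a generic point of $Z(x)$.
\end{lemma}

\begin{proof}
The morphism $G \times W \to X$ is finite, and equivariant for the
action of $G$ on the first factor by left multiplication. So $Z(x)$ is
$G$-stable, and it contains $W$. A closed $G$-stable subscheme $Z$
containing $x$ contains the reduced scheme $W$; hence
$G \times W \to X$ factors through $Z$, and $Z(x) \subset Z$. Finally,
$\dim Z(x) = \dim (G \times W) = \dim W$, so that $W$ is an
irreducible component of $Z(x)$.
\end{proof}

A \emph{fractional ideal} is a non-zero coherent $\cO_X$-submodule of
the constant sheaf $K$. For two fractional ideals $\cF, \cF'$, the sheaf
$\cHom(\cF,\cF')$ is the fractional ideal $(\cF' : \cF)$ consisting of
those $u \in K$ with $u \cF \subset \cF'$. Its formation commutes with
taking stalks. We set $\cF^{-1} = (\cO_X : \cF)$, and use the same
notation over the local rings of $X$.

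\begin{lemma}\label{lem:two}
\begin{enumerate}

\item[{\rm (i)}]
Let $\cI \subset \cO_X$ be a non-zero $G$-stable ideal. Then
$(\cI^{-1} : \cI^{-1}) = f_* \cO_Y$ for some finite birational
morphism of $G$-varieties $f : Y \to X$.

\item[{\rm (ii)}]
Let $f : Y \to X$ be a finite birational morphism of $G$-varieties,
and $\cA = f_* \cO_Y$. Then the conductor $\cC = (\cO_X : \cA)$ is
a non-zero $G$-stable ideal of $\cO_X$, and $\cA \, \cC = \cC$.

\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (a), $(\cI^{-1} : \cI^{-1}) = \cEnd(\cHom(\cI,\cO_X))$ is
a coherent $G$-sheaf of $\cO_X$-algebras. It lies between $\cO_X$ and
$K$, so its spectrum $Y$ is finite and birational over $X$, and
geometrically integral. Now apply (b).

(ii) The fractional ideal $\cC$ is the image of the map
$\cHom(\cA,\cO_X) \to \cO_X$ induced by the equivariant inclusion
$\cO_X \to \cA$. Thus, it is a $G$-stable ideal by (a). The last
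assertion holds because $\cA$ is a sheaf of rings.
\end{proof}

By the \emph{depth} of a point $x \in X$, we mean that of $\cO_{X,x}$.
Since $X$ is integral, only its generic point has depth $0$, and all
points of codimension $1$ have depth $1$. So \emph{$X$ satisfies
$(S_2)$ if and only if all points of depth $1$ have codimension $1$}.
Such points are detected by the following standard fact:

\begin{lemma}\label{lem:depth}
Let $(R,\fm)$ be the local ring of a point of $X$. Then
$\depth(R) = 1$ if and only if $u \fm \subset R$ for some
$u \in K \setminus R$.
\end{lemma}

\begin{proof}
Both conditions fail if $R = K$. Otherwise, for any non-zero
$a \in \fm$, we have $\depth(R) = 1$ if and only if
$\depth(R/aR) = 0$, that is, $b \fm \subset aR$ for some
$b \in R \setminus aR$. It remains to note that the elements of
$K \setminus R$ are exactly the fractions $b/a$ with
$0 \neq a \in \fm$ and $b \in R \setminus aR$.
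\end{proof}

\section{$G$-normality}
\label{sec:Gnor}

\begin{definition}[{\cite[Def.~4.1]{Br24}}]\label{def:Gnormal}
We say that $X$ is \emph{$G$-normal} if the only finite birational
morphisms of $G$-varieties $Y \to X$ are the isomorphisms.
\end{definition}

An ideal is \emph{invertible at $x$} if its stalk at $x$ is non-zero
and principal, and \emph{invertible in codimension $1$} if this holds
at all points of codimension $1$. Brion's criterion is the equivalence
of (i) and (ii) below.

\begin{theorem}\label{thm:serre}
For a $G$-variety $X$, the following are equivalent:

\begin{enumerate}

\item[{\rm (i)}]
$X$ is $G$-normal.

\item[{\rm (ii)}]
$X$ satisfies $(S_2)$, and $\cI_Z$ is invertible in codimension $1$
for every closed $G$-stable subscheme $Z \subsetneq X$.

\item[{\rm (iii)}]
For every point $x \in X$ of depth $1$, the ideal $\cI_{Z(x)}$ is
invertible at $x$.

\end{enumerate}
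\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $x$ be a point of depth $1$, with local ring
$(R,\fm)$. By Lemma \ref{lem:depth}, there is $u \in K \setminus R$
with $u \fm \subset R$. Let $I$ be the stalk at $x$ of a non-zero
$G$-stable ideal. By (i) and Lemma \ref{lem:two} (i), we have
$(I^{-1} : I^{-1}) = R$. If $I I^{-1} \subset \fm$, then
\[
u I I^{-1} \subset R, \quad \text{hence} \quad
u I^{-1} \subset I^{-1}, \quad \text{hence} \quad u \in R,
\]
which is false. So $I I^{-1} = R$, and $I$ is principal as $R$ is
local. In particular, every non-zero $G$-stable ideal is invertible in
codimension $1$.

Now take for $I$ the stalk of $\cI_{Z(x)}$. By Lemma \ref{lem:orbit},
the prime $\fm$ is minimal over $I$; in particular, $I \neq 0$. So $I$
is principal, and $\dim(R) = 1$ by Krull's principal ideal theorem.
This proves $(S_2)$.

(ii)$\Rightarrow$(iii) A point $x$ of depth $1$ has codimension $1$ by
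$(S_2)$, and $Z(x)$ is a proper closed $G$-stable subscheme by Lemma
\ref{lem:orbit}.

(iii)$\Rightarrow$(i) Let $f : Y \to X$ be a finite birational
morphism of $G$-varieties, and let $\cA, \cC$ be as in Lemma
\ref{lem:two} (ii). Suppose that $\cA \neq \cO_X$, and choose an
associated point $x$ of $\cA/\cO_X$. Write $(R,\fm)$ for its local
ring, and $A, C$ for the stalks of $\cA, \cC$. By the choice of $x$,
there is $u \in A \setminus R$ with $u \fm \subset R$. Thus, $x$ has
depth $1$ by Lemma \ref{lem:depth}, and (iii) shows that the stalk of
$\cI_{Z(x)}$ is $tR$ for some non-zero $t \in \fm$.

As $A \neq R$, the $G$-stable subscheme defined by $\cC$ contains $x$.
So it contains $Z(x)$ by Lemma \ref{lem:orbit}, and $C \subset tR$.
Therefore,
\[
(t^{-1} C) A = t^{-1} C \subset R, \quad \text{hence} \quad
t^{-1} C \subset (R : A) = C.
\]
So $C \subset \fm C$, and $C = 0$ by Nakayama's lemma. This is absurd,
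since $C$ is the stalk of a non-zero ideal on an integral scheme.
Thus, $\cA = \cO_X$ and $f$ is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:curve}
For a $G$-curve $X$, the following are equivalent:

\begin{enumerate}

\item[{\rm (i)}]
$X$ is $G$-normal.

\item[{\rm (ii)}]
Every non-zero $G$-stable ideal of $\cO_X$ is invertible.

\item[{\rm (iii)}]
The ideal of the orbit $G \cdot x$ is invertible for every closed
point $x \in X$.

\end{enumerate}
\end{corollary}

\begin{proof}
The points of depth $1$ of a curve are its closed points. So
(i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i) are contained in
Theorem \ref{thm:serre}, while (ii)$\Rightarrow$(iii) is clear.
\end{proof}

\begin{remark}\label{rem:dual}
It is essential to take endomorphisms of $I^{-1}$ rather than of $I$
in the proof of Theorem \ref{thm:serre}. For example, in the local
ring $R$ of the curve $\Spec k[s^3,s^4,s^5]$ at the origin, the ideal
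$I = (s^3,s^4)$ satisfies $(I : I) = R$ without being principal.
\end{remark}

\section{Projective models}
\label{sec:mod}

In this section, $X$ is a variety with function field $K$ and with
a \emph{rational action} of $G$. This means a rational map
$\alpha : G \times X \dashrightarrow X$ such that $(\pr_1,\alpha)$ is
a birational self-map of $G \times X$, and
$\alpha \circ (\id_G \times \alpha) = \alpha \circ (\mu \times \id_X)$,
where $\mu$ is the group law. Here rational maps are defined on
schematically dense open subsets. A \emph{model} of $X$ is
a $G$-variety together with an equivariant birational map from $X$.

Since $G \times X$ is finite and flat over $X$, its associated points
are the points of the finite $K$-scheme $G \times \Spec(K)$, and the
two schemes have the same local rings there. So $(\pr_1,\alpha)$
induces an automorphism of $G \times \Spec(K)$, and $\alpha$ restricts
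to an associative law $G \times \Spec(K) \to \Spec(K)$. The neutral
element acts by an idempotent endomorphism of the field $K$, hence by
the identity. Thus, $G$ acts on $\Spec(K)$. Also, a rational map from
$G \times X$ to a variety is determined by its restriction to
$G \times \Spec(K)$. So a model is just a $G$-variety $Y$ with an
equivariant $k$-isomorphism $k(Y) \simeq K$.

\begin{theorem}\label{thm:model}
The variety $X$ has a projective $G$-normal model. If $X$ is a curve,
then this model is unique, and it is the only projective model in
which all orbits have invertible ideals.
\end{theorem}

\begin{proof}
Like any $G$-module, $K$ is the directed union of its
finite-dimensional submodules (see \cite[\S 3.3]{Waterhouse}). Choose
such a submodule $V$ containing $1$ and generators of the extension
$K/k$. Let $S$ be the graded $k$-subalgebra of $K[T]$ generated by
$VT$, where $G$ fixes $T$. Then $Y_0 = \Proj(S)$ is a projective
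$G$-variety. It contains the $G$-stable open subset
$D_+(T) = \Spec(k[V])$, and hence is a model of $X$.

Let $\nu : \tilde{Y}_0 \to Y_0$ be the normalization, a finite
morphism. For each finite birational morphism of $G$-varieties
$f : Y \to Y_0$, the algebra $f_* \cO_Y$ is a submodule of the coherent
sheaf $\nu_* \cO_{\tilde{Y}_0}$. So we may choose $f$ with $f_* \cO_Y$
maximal. If $g : Y' \to Y$ is a finite birational morphism of
$G$-varieties, then $f_* \cO_Y = (f \circ g)_* \cO_{Y'}$ by maximality,
and $g$ is an isomorphism. Thus, $Y$ is a $G$-normal model; it is
projective, being finite over $Y_0$.

Next, let $Y_1, Y_2$ be projective $G$-normal models of a curve $X$.
The morphism $\Spec(K) \to Y_1 \times Y_2$ is affine and equivariant.
So its schematic image $\Gamma$ is a projective $G$-curve with
function field $K$. The projections $\Gamma \to Y_i$ are equivariant
birational morphisms of projective curves. They are therefore finite,
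and hence isomorphisms by $G$-normality. So $Y_1 \simeq Y_2$ as models.
The last assertion now follows from Corollary \ref{cor:curve}.
\end{proof}

\end{document}
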